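\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vortices with a prescribed distribution]
{Vortices with a prescribed distribution for the generalized SQG equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Qin, Zhan and Zou showed that the Euler and generalized surface
quasi-geostrophic equations have co-rotating polygons and translating pairs of
small vortices whose cores are rearrangements of a prescribed function. We give a
short proof of both theorems, with all their asymptotic statements, which treats
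the whole range $1/2\le s\le 1$ at once. The energy is maximized on a disc of the
size of the core, with a quadratic penalty that holds the vortex at the centre.
Neither a concentration estimate nor an a priori bound on a Lagrange multiplier is
needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about relative equilibria of the generalized surface
quasi-geostrophic (gSQG) equation
\begin{equation}\label{gsqg}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad
\mathbf v=\nabla^\perp(-\Delta)^{-s}\vartheta\qquad\text{in }\R^2,
\end{equation}
where $1/2\le s\le1$ and $\nabla^\perp=(\partial_2,-\partial_1)$. The operator
$(-\Delta)^{-s}$ is convolution with $G(z)=g(|z|)$, where
\[
g(r)=\frac1{2\pi}\ln\frac1r\quad\text{if }s=1,\qquad
g(r)=\frac{c_s}{r^{2-2s}},\quad c_s=\frac{\Gamma(1-s)}{2^{2s}\pi\Gamma(s)},
\quad\text{if }s<1.
\]
In both cases
\begin{equation}\label{grad}
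g'(r)=-\gamma_s r^{2s-3},\qquad \gamma_s=\frac{2^{1-2s}\Gamma(2-s)}{\pi\Gamma(s)}.
\end{equation}
The endpoint $s=1$ is the Euler equation, for which bounded integrable data give
unique global solutions \cite{Yud}. The endpoint $s=1/2$ is the SQG equation
\cite{CMT}, and the family joining them was introduced in \cite{CFMR}. For $s<1$
there is no analogue of Yudovich's theory, which is one reason to look for global
solutions that move rigidly.

Rotating patches close to a disc were obtained by bifurcation in
\cite{Burb,HH,CCG}. Solutions close to a rotating polygon of point vortices were
constructed variationally, in the form of patches, by Turkington \cite{T2} for
$s=1$ and by Godard-Cadillac, Gravejat and Smets \cite{GGS} for $s<1$. The implicit
function theorem gives such patches as well \cite{HM,Gar,CQZZ2,HW}, and
Lyapunov--Schmidt reduction gives smooth solutions \cite{Ao}.

Translating pairs for the Euler equation were constructed by Norbury \cite{Nor} and
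Turkington \cite{T1} and, with a prescribed distribution of vorticity, by Burton
\cite{Bu88} and Elcrat and Miller \cite{EM}. For $s<1$ see \cite{HM,GS,Ao}. The
variational theory has since been developed towards uniqueness and stability
\cite{CLQ} and towards other configurations \cite{JQW}.

Let $Q_\phi$ be the counterclockwise rotation by $\phi$. The functions
$\vartheta=\omega(Q_{-\alpha t}x)$ and $\vartheta=\omega(x_1,x_2+Wt)$ are weak
solutions of \eqref{gsqg} when, respectively,
\begin{align}
\int_{\R^2}\omega\,\nabla^\perp\Big(G*\omega+\frac\alpha2|x|^2\Big)\cdot\nabla\varphi\,dx&=0,
\label{rot}\\
\int_{\R^2}\omega\,\nabla^\perp\big(G*\omega-Wx_1\big)\cdot\nabla\varphi\,dx&=0
\label{tra}
\end{align}
for all $\varphi\in C_0^\infty(\R^2)$. Following the energy principle of Arnol$'$d
\cite{Ar} and Benjamin \cite{Ben}, Cao, Qin, Zhan and Zou \cite{CQZZ} solved both
equations with vortices of prescribed distribution. Our purpose is to give a simpler
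proof of their two theorems. (All references to \cite{CQZZ} are to the preprint of
March 2021.)

We fix some notation. The measure of a set $A$ is $|A|$. We write $\e=(1,0)$,
$\R^2_+=\{x_1>0\}$ and, in polar coordinates, $\mathcal U_N=\{|\theta|<\pi/N\}$. A
function is \emph{Steiner symmetric} in $\theta$ if, for each $r$, it is even in
$\theta$ and nonincreasing in $|\theta|$. Steiner symmetry in $x_2$ is defined in
the same way. The profile $\xi\ge0$ satisfies
\begin{equation}\label{hyp}
\int_{\R^2}\xi\,dx=1,\qquad |\{\xi>0\}|=\pi,\qquad
\xi\in L^p(\R^2),\quad \frac1s<p\le\infty,\quad p\ge\frac4{1+2s}.
\end{equation}
This includes the cases of \cite{CQZZ}, namely $p\ge4/3$ for $s=1$ and $p=\infty$
for $s<1$. Let $\mathcal R(\xi)$ be the set of nonnegative functions equimeasurable
with $\xi$, let $\xi^*$ be the radially nonincreasing one, and let
$\xi_\ep=\ep^{-2}\xi(\cdot/\ep)$. The potential $\Phi=G*\xi^*$ is radial, and
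$\Phi(r)$ denotes its value on $|y|=r$. By a \emph{profile function} we mean a
nondecreasing $f:\R\to[0,\infty]$ that vanishes on $(-\infty,0]$, is positive on
$(0,\infty)$, and is finite everywhere if $\xi$ is bounded.

\begin{theorem}[{\cite[Theorem 1.1]{CQZZ}}]\label{thm1}
Let $1/2\le s\le1$, let $N\ge2$ be an integer, put $Q=Q_{2\pi/N}$, and assume
\eqref{hyp}. For all sufficiently small $\ep>0$, equation \eqref{gsqg} has a global
solution $\omega_{ro,\ep}(Q_{-\alpha_\ep t}x)$ such that:
\begin{itemize}
\item[(i)] $\omega_{ro,\ep}\in L^p(\R^2)$ satisfies \eqref{rot} with
$\alpha=\alpha_\ep$, and $\omega_{ro,\ep}\circ Q=\omega_{ro,\ep}$.
\item[(ii)] $\omega_\ep=\omega_{ro,\ep}\mathbf 1_{\mathcal U_N}$ belongs to
$\mathcal R(\xi_\ep)$ and is Steiner symmetric in $\theta$.
\item[(iii)] For some profile function $f_\ep$ and some $\mu_\ep\in\R$,
\[
\omega_{ro,\ep}=f_\ep(\psi_\ep),\qquad
\psi_\ep=G*\omega_{ro,\ep}+\frac{\alpha_\ep}2|x|^2-\mu_\ep,
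\]
on the disc $\Omega_\ep=\{\alpha_\ep|x|^2\le\mu_\ep\}$, whose radius tends to
infinity as $\ep\to0$.
\item[(iv)] $\supp\omega_{ro,\ep}\subset\bigcup_{k=0}^{N-1}B_{2\ep}(Q^k\e)$, and
$\omega_{ro,\ep}\rightharpoonup\sum_{k=0}^{N-1}\delta_{Q^k\e}$ as measures.
\item[(v)] As $\ep\to0$,
\[
\alpha_\ep\to\frac{N-1}{4\pi}\quad\text{if }s=1,\qquad
\alpha_\ep\to\sum_{k=1}^{N-1}\frac{c_s(1-s)}{|\e-Q^k\e|^{2-2s}}\quad\text{if }s<1,
\]
and
\begin{equation}\label{muas}
\mu_\ep=\frac1{2\pi}\ln\frac1\ep+O(1)\quad\text{if }s=1,\qquad
\mu_\ep=\frac{\Phi(1)+o(1)}{\ep^{2-2s}}\quad\text{if }s<1.
\end{equation}
\item[(vi)] $\ep^2\omega_\ep(\e+\ep\,\cdot)\to\xi^*$ in $L^q(\R^2)$ for every finite
$q\in[1,p]$.
\end{itemize}
\end{theorem}

\begin{remark}
Two points in (iii) are made more precise here than in \cite{CQZZ}, because the
literal statement cannot hold. First, $\psi_\ep\to+\infty$ at infinity, so the
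identity fails for large $|x|$. In \cite{CQZZ} it is proved on the fixed sector
\[
S=\{1/2<r<3/2,\ |\theta|<\pi/(2N)\},
\]
and $\Omega_\ep$ contains $S$ and its rotations. Second, $\psi_\ep$ is continuous,
so for unbounded $\xi$ the function $f_\ep$ must take the value $+\infty$. Our
$f_\ep$ is finite below the maximum of $\psi_\ep$ on the vortices, and this maximum
is attained on a null set. The second point applies to the next theorem too.
\end{remark}

\begin{theorem}[{\cite[Theorem 1.5]{CQZZ}}]\label{thm2}
Let $1/2\le s\le1$ and $W>0$, assume \eqref{hyp}, and put
\[
d=\Big(\frac{\Gamma(2-s)}{4\pi W\,\Gamma(s)}\Big)^{1/(3-2s)}.
\]
For all sufficiently small $\ep>0$, equation \eqref{gsqg} has a global solution
$\omega_{tr,\ep}(x_1,x_2+Wt)$ such that:
\begin{itemize}
\item[(i)] $\omega_{tr,\ep}\in L^p(\R^2)$ satisfies \eqref{tra} and is odd in $x_1$.
\item[(ii)] $\omega_\ep=\omega_{tr,\ep}\mathbf 1_{\R^2_+}$ belongs to
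$\mathcal R(\xi_\ep)$ and is Steiner symmetric in $x_2$.
\item[(iii)] For some profile function $f_\ep$ and some $\mu_\ep\in\R$,
\[
\omega_{tr,\ep}=f_\ep(\psi_\ep)\quad\text{on }\R^2_+,\qquad
\psi_\ep=G*\omega_{tr,\ep}-Wx_1-\mu_\ep.
\]
\item[(iv)] $\supp\omega_\ep\subset B_{2\ep}(c_\ep\e)$ with $c_\ep\to d$, and
$\omega_{tr,\ep}\rightharpoonup\delta_{d\e}-\delta_{-d\e}$ as measures.
\item[(v)] $\mu_\ep$ satisfies \eqref{muas}.
\item[(vi)] $\ep^2\omega_\ep(c_\ep\e+\ep\,\cdot)\to\xi^*$ in $L^q(\R^2)$ for every
finite $q\in[1,p]$.
\end{itemize}
\end{theorem}

In \cite{CQZZ}, as in \cite{T2,GGS}, the energy is maximized in a fixed sector at
fixed angular momentum. Most of the work goes into showing that the maximizer
shrinks to size $\ep$ and leaves the boundary of the sector. This requires
concentration of mass, obtained from a logarithmic estimate for $s=1$ and from the
compactness theorem of Burchard and Guo \cite{BG} for $s<1$. It also requires bounds
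on the multipliers $\alpha_\ep$ and $\mu_\ep$ at a stage when the support is not yet
under control. The proof of the second theorem is given there in outline.

We instead confine the vortex to a disc of radius $2\ep$ from the start, and replace
the constraint on angular momentum by a quadratic penalty. After rescaling, the
problem is a uniformly small perturbation of a problem on a fixed disc whose only
maximizer is $\xi^*$. So the rescaled stream function converges uniformly to $\Phi$,
and this one fact gives the support, the shape and $\mu_\ep$. The penalty does not
spoil the equation, because its first variation is a multiple of $|x|^2$ plus a
constant, which is exactly the term produced by a rotating frame. The angular
velocity is estimated only after the solution has been found. For pairs the speed is
prescribed, so we also maximize over the position of the disc, and the penalty then
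vanishes at the maximum.

\begin{remark}
Several ingredients are borrowed. Maximizing over a convex relaxation of
$\mathcal R(\xi)$ and returning to $\mathcal R(\xi)$ through the linearized problem
is Burton's method \cite{Bu87,Bu89}. Lemma \ref{A1} is a version of one of his
lemmas, for the majorization class studied by Ryff \cite{Ry}. Steiner symmetry is
used to exclude flat level sets in \cite{GGS,CQZZ}. Computing $\alpha_\ep$ with a
linear test function, and reading off $\mu_\ep$ and the support from the limit of
the rescaled potential, both appear in \cite{CQZZ}. Penalizing a barycentre is a
familiar way to remove a translation invariance. What we add is the formulation on
the scale of the core, which makes the remaining steps unnecessary. Apart from basic
real analysis, we quote only the Riesz rearrangement inequality with its equality
case and the Hardy--Littlewood--Sobolev inequality. Our solutions maximize a
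different functional from that of \cite{CQZZ}. We do not claim that the two families
coincide, and the theorems do not require it.
\end{remark}

\section{Construction of co-rotating vortices}\label{Sec2}

From now on $\ep$ is small and $C$ denotes constants independent of $\ep$. We assume
$p<\infty$. If \eqref{hyp} is given with $p=\infty$, we work with $p=4$.

Let $B=B_2(0)$. Functions on $B$ are extended by zero. Write
$\xi^*(y)=\xi^\#(\pi|y|^2)$, where $\xi^\#:[0,\infty)\to[0,\infty]$ is nonincreasing
and right-continuous. Then $\xi^\#(a)>0$ exactly when $a<\pi$. Let $\mathcal C$ be
the set of nonnegative $\zeta\in L^p(B)$ such that
\[
\int_B\zeta=1,\qquad \|\zeta\|_p\le\|\xi\|_p,\qquad
\int_A\zeta\le\int_0^{|A|}\xi^\#\quad\text{for all measurable }A\subset B.
\]
This set is convex, closed and bounded, hence weakly compact. Membership depends
only on the distribution function of $\zeta$, and $\mathcal C$ contains every
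rearrangement of $\xi$ that vanishes outside $B$. Put
\[
E(\zeta)=\frac12\int_B\zeta\;G*\zeta\,dy.
\]
Call $u\in C(\overline B)$ \emph{admissible} if all its level sets are null. For
such $u$ define
\[
\nu_u(\sigma)=|\{y\in B:u(y)>\sigma\}|,\qquad
\sR u=\xi^\#\circ\nu_u\circ u\quad\text{on }B.
\]
Two facts from the appendix will be used repeatedly. The function $\sR u$ is a
rearrangement of $\xi$ and is the only maximizer of $\int u\zeta$ on $\mathcal C$
(Lemma \ref{A1}). The only maximizers of $E$ on $\mathcal C$ are translates of
$\xi^*$ (Lemma \ref{A3}).

To $\zeta\in\mathcal C$ we associate a vortex $\omega$ in $D=B_{2\ep}(\e)$ by
\begin{equation}\label{scale}
x=\e+\ep y,\qquad \omega(x)=\ep^{-2}\zeta(y).
\end{equation}
Then
\begin{equation}\label{scaleG}
G*\omega(x)=\ep^{2s-2}\,G*\zeta(y)+\Lambda_\ep,
\end{equation}
where $\Lambda_\ep=\frac1{2\pi}\ln\frac1\ep$ if $s=1$ and $\Lambda_\ep=0$ if $s<1$.
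The other $N-1$ vortices act on $\omega$ through the kernel
\[
H(x,x')=\sum_{k=1}^{N-1}G(x-Q^kx'),
\]
which is symmetric, and smooth near $(\e,\e)$. With $x'=\e+\ep y'$, set
\[
h_\ep(y,y')=\ep^{2-2s}\big(H(x,x')-H(\e,\e)\big),\qquad
\ell_\ep(y)=\frac{|x|^2-1}{2\ep}=y_1+\frac\ep2|y|^2 .
\]
These functions satisfy
\begin{equation}\label{small}
|h_\ep(y,y')|+|\ell_\ep(y)-y_1|\le C\ep\qquad\text{for }y,y'\in\overline B.
\end{equation}
We maximize
\begin{equation}\label{J}
J_\ep(\zeta)=E(\zeta)+\frac12\int_B\int_B h_\ep(y,y')\zeta(y)\zeta(y')\,dy\,dy'
-\frac12\Big(\int_B\ell_\ep\zeta\,dy\Big)^2
\end{equation}
over the set $\mathcal S_\ep$ of those $\zeta\in\mathcal C$ for which $\omega$ is
Steiner symmetric in $\theta$. This set is convex. It is closed, because symmetry
and monotonicity survive almost everywhere limits, so it is weakly compact. It
contains $\xi^*$, because $|x-\e|^2=r^2+1-2r\cos\theta$ increases with $|\theta|$.

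\begin{lemma}\label{L1}
$J_\ep$ has a maximizer $\zeta_\ep$ in $\mathcal S_\ep$. Put
\[
m_\ep=\int_B\ell_\ep\zeta_\ep\,dy,\qquad
u_\ep=G*\zeta_\ep+\int_Bh_\ep(\cdot,y')\zeta_\ep(y')\,dy'-m_\ep\ell_\ep .
\]
Then $u_\ep$ is admissible and $\zeta_\ep=\sR u_\ep$. In particular
$\zeta_\ep\in\mathcal R(\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{A3}(a), $J_\ep$ is weakly continuous on $\mathcal C$. So a maximizer
exists, and by the same lemma $u_\ep$ is continuous. Let $\omega_\ep$ correspond to
$\zeta_\ep$ under \eqref{scale}. Up to a function of $r=|x|$,
\[
u_\ep=\ep^{2-2s}\int_DK(x,x')\omega_\ep(x')\,dx',\qquad K(x,x')=G(x-x')+H(x,x').
\]
In polar coordinates both terms of $K$ depend only on $r$, $r'$ and
$\tau=\theta-\theta'$, and both are even in $\tau$ (for $H$, exchange $k$ and
$N-k$). As $H$ is smooth, $|\partial_\tau H|\le C|\tau|$. If
$|r-1|,|r'-1|\le2\ep$ and $0<\tau<8\ep$, then $|x-x'|\le C\ep$, and \eqref{grad}
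gives
\[
\partial_\tau K\le-\gamma_s\,rr'\,|x-x'|^{2s-4}\sin\tau+C\tau<0 .
\]
We have $|\theta|<4\ep$ on $\overline D$. Apply Lemma \ref{A2} in the angular
variable for $r'\ne r$, and integrate in $r'$. It follows that, for each $r$, the
function $u_\ep$ is even in $\theta$ and strictly decreasing in $|\theta|$. Hence
$u_\ep$ is admissible and $\sR u_\ep\in\mathcal S_\ep$.

The derivative of $J_\ep$ at $\zeta_\ep$ along the segment towards $\sR u_\ep$ is
$\int_Bu_\ep(\sR u_\ep-\zeta_\ep)$, and it is nonpositive by maximality. Lemma
\ref{A1} now gives $\zeta_\ep=\sR u_\ep$.
\end{proof}

Define $\sigma_\ep$ by $\nu_{u_\ep}(\sigma_\ep)=\pi$, so that
$\{\zeta_\ep>0\}=\{u_\ep>\sigma_\ep\}$. The next lemma contains all the asymptotic
analysis. Note that $\Phi$ is strictly decreasing, by Lemma \ref{A3}(b).

\begin{lemma}\label{L2}
As $\ep\to0$,
\[
m_\ep\to0,\qquad \zeta_\ep\to\xi^*\ \text{in }L^p,\qquad
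u_\ep\to\Phi\ \text{uniformly on }\overline B,\qquad \sigma_\ep\to\Phi(1).
\]
Consequently $\supp\zeta_\ep\subset B_{3/2}(0)$, and there is $\kappa>0$,
independent of $\ep$, such that $u_\ep-\sigma_\ep\le-\kappa$ on $\partial B$.
\end{lemma}

\begin{proof}
From $J_\ep(\xi^*)\le J_\ep(\zeta_\ep)$, \eqref{small} and Lemma \ref{A3}(c) we get
\[
E(\xi^*)-C\ep\le E(\zeta_\ep)-\tfrac12m_\ep^2\le E(\xi^*)-\tfrac12m_\ep^2 .
\]
Thus $m_\ep\to0$ and $E(\zeta_\ep)\to E(\xi^*)$. By \eqref{small},
$\int y_1\zeta_\ep\to0$, and $\int y_2\zeta_\ep=0$ by symmetry. Every weak limit
point of $\zeta_\ep$ is therefore a maximizer of $E$ on $\mathcal C$ with barycentre
$0$. By Lemma \ref{A3}(c) it equals $\xi^*$. So $\zeta_\ep\rightharpoonup\xi^*$, and
the convergence is strong because $\|\zeta_\ep\|_p=\|\xi^*\|_p$. Lemma \ref{A3}(a)
and \eqref{small} then give $\eta_\ep:=\max_{\overline B}|u_\ep-\Phi|\to0$.

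Finally,
\[
\nu_\Phi(\sigma_\ep+\eta_\ep)\le\nu_{u_\ep}(\sigma_\ep)=\pi
\le\nu_\Phi(\sigma_\ep-\eta_\ep).
\]
Since $\nu_\Phi$ is nonincreasing and equals $\pi$ only at $\Phi(1)$, we get
$|\sigma_\ep-\Phi(1)|\le\eta_\ep$. Hence
$u_\ep-\sigma_\ep\le\Phi(3/2)-\Phi(1)+2\eta_\ep$ for $3/2\le|y|\le2$, and we may take
$\kappa=\frac12(\Phi(1)-\Phi(3/2))$.
\end{proof}

We now return to the original variables. Set
\[
\omega_{ro,\ep}=\sum_{k=0}^{N-1}\omega_\ep\circ Q^{-k},\qquad
\alpha_\ep=-\ep^{2s-3}m_\ep,\qquad
\mu_\ep=\ep^{2s-2}\sigma_\ep+\Lambda_\ep+H(\e,\e)+\frac{\alpha_\ep}2,
\]
and define $\psi_\ep$ as in Theorem \ref{thm1}(iii). It is invariant under $Q$, and
\begin{equation}\label{split}
\psi_\ep=G*\omega_\ep+V_\ep,\qquad
V_\ep(x)=\int_DH(x,x')\omega_\ep(x')\,dx'+\frac{\alpha_\ep}2|x|^2-\mu_\ep .
\end{equation}
By \eqref{scaleG} and $\frac12|x|^2=\frac12+\ep\ell_\ep(y)$,
\begin{equation}\label{psiu}
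\psi_\ep(x)=\ep^{2s-2}\big(u_\ep(y)-\sigma_\ep\big)\qquad\text{for }x\in\overline D .
\end{equation}
Lemmas \ref{L1} and \ref{L2} therefore say that
\begin{equation}\label{local}
\omega_\ep=f_\ep(\psi_\ep)\ \text{ in }D,\qquad
\psi_\ep\le-\kappa\ \text{ on }\partial D,
\end{equation}
where
\begin{equation}\label{f}
f_\ep(\tau)=\ep^{-2}\,\xi^\#\big(\nu_{u_\ep}(\sigma_\ep+\ep^{2-2s}\tau)\big).
\end{equation}
This is a profile function, because $\nu_{u_\ep}(\sigma)<\pi$ exactly when
$\sigma>\sigma_\ep$. It is finite for $\tau<\max_{\overline D}\psi_\ep$.

\begin{lemma}\label{L3}
$\omega_{ro,\ep}$ satisfies \eqref{rot} with $\alpha=\alpha_\ep$, and
\[
\alpha_\ep=\frac{\gamma_s}2\sum_{k=1}^{N-1}|\e-Q^k\e|^{2s-2}+O(\ep).
\]
Moreover, $\mu_\ep$ satisfies \eqref{muas}.
\end{lemma}

\begin{proof}
By \eqref{local} and Lemma \ref{A4}, $\int_D\omega_\ep\nabla\psi_\ep\cdot X\,dx=0$
for every smooth divergence-free field $X$. The choice $X=\nabla^\perp\varphi$ shows
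that $D$ contributes nothing to the integral in \eqref{rot}. By rotation, the same
holds for each $Q^kD$.

Next take $X=\e$. By Lemma \ref{A4} the term $G*\omega_\ep$ in \eqref{split}
contributes nothing, so
\[
\alpha_\ep\int_Dx_1\omega_\ep\,dx
=-\int_D\int_D\partial_{x_1}H(x,x')\,\omega_\ep(x)\omega_\ep(x')\,dx\,dx'.
\]
Thus $\alpha_\ep=-\partial_{x_1}H(\e,\e)+O(\ep)$. The stated formula follows from
\eqref{grad} and $\e\cdot(\e-Q^k\e)=\frac12|\e-Q^k\e|^2$. In particular $\alpha_\ep$
is bounded, and \eqref{muas} follows from $\sigma_\ep\to\Phi(1)$.
\end{proof}

It remains to extend the identity in \eqref{local} beyond the small discs.

\begin{lemma}\label{L4}
$\psi_\ep<0$ on $\Omega_\ep\setminus\bigcup_kQ^kD$.
\end{lemma}

\begin{proof}
Since $\alpha_\ep$ is bounded, $|\nabla V_\ep|\le C$ on a fixed disc about $\e$. Let
$\rho>0$ be small and $2\ep\le|x-\e|\le\rho$. If $\hat x$ is the point of
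$\overline D$ nearest to $x$, then $|x-x'|\ge|\hat x-x'|$ for all $x'\in D$. Hence
$G*\omega_\ep(x)\le G*\omega_\ep(\hat x)$, and
\begin{equation}\label{near}
\psi_\ep(x)\le\psi_\ep(\hat x)+C\rho\le-\kappa+C\rho<0,
\end{equation}
once $\rho$ is fixed small enough, independently of $\ep$. The same holds near each
$Q^k\e$. If $x\in\Omega_\ep$ lies outside all the discs $B_\rho(Q^k\e)$, then
$\psi_\ep(x)\le Ng(\rho/2)-\mu_\ep/2$. This is negative because
$\mu_\ep\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Statements (i) and (v) follow from Lemma \ref{L3}, since $\gamma_1=1/(2\pi)$ and
$\gamma_s=2(1-s)c_s$ for $s<1$. Statement (ii) is Lemma \ref{L1}, and (iii) follows
from \eqref{local}, Lemma \ref{L4} and (v). Lemma \ref{L2} gives (iv), and also (vi)
for $q\le p$. If $\xi$ is bounded, then $\|\zeta_\ep\|_\infty=\|\xi\|_\infty$, so the
convergence holds for every finite $q$.
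\end{proof}

\section{Construction of translating vortex pairs}\label{Sec3}

Let $\bar x=(-x_1,x_2)$. The centre of the disc is now a variable $c\e$, with
$c\in I=[d/2,2d]$, and \eqref{scale} is replaced by
\[
x=c\e+\ep y,\qquad \omega(x)=\ep^{-2}\zeta(y).
\]
The opposite vortex and the moving frame are represented by the symmetric kernel
\[
H(x,x')=-G(x-\bar x')-W(x_1+x_1').
\]
Put $\mathcal W(c)=-H(c\e,c\e)=g(2c)+2Wc$. By \eqref{grad},
$\mathcal W'(c)=2W-2\gamma_s(2c)^{2s-3}$, so $d$ is the unique minimum point of
$\mathcal W$.

Let $\mathcal S$ be the set of $\zeta\in\mathcal C$ that are Steiner symmetric in
$y_2$. It is convex and weakly compact, and it contains $\xi^*$. The functional
\[
F_\ep(\zeta,c)=E(\zeta)
+\frac{\ep^{2-2s}}2\iint H(x,x')\omega(x)\omega(x')\,dx\,dx'
-\frac12\Big(\int_By_1\zeta\,dy\Big)^2
\]
is continuous on $\mathcal S\times I$, where $\mathcal S$ carries the weak topology.
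Let $(\zeta_\ep,c_\ep)$ be a maximizer, let $\omega_\ep$ be the corresponding
vortex, and put $D=B_{2\ep}(c_\ep\e)$. Up to an additive constant,
$F_\ep(\cdot,c_\ep)$ is the functional \eqref{J} with
\[
h_\ep(y,y')=\ep^{2-2s}\big(H(x,x')+\mathcal W(c_\ep)\big),\qquad\ell_\ep(y)=y_1,
\]
and \eqref{small} holds. Define $m_\ep$, $u_\ep$ and $\sigma_\ep$ as in Section
\ref{Sec2}.

\begin{lemma}\label{L5}
$u_\ep$ is admissible, $\zeta_\ep=\sR u_\ep$, and the conclusions of Lemma \ref{L2}
hold.
\end{lemma}

\begin{proof}
The kernel $K=G(x-x')+H(x,x')$ depends only on $x_1$, $x_1'$ and $\tau=x_2-x_2'$,
and it is even in $\tau$. For $x,x'\in\R^2_+$ and $\tau>0$,
\[
\partial_\tau K=-\gamma_s\tau\big(|x-x'|^{2s-4}-|x-\bar x'|^{2s-4}\big)<0 .
\]
By Lemma \ref{A2}, $u_\ep$ is even in $y_2$ and strictly decreasing in $|y_2|$. So
$u_\ep$ is admissible and $\sR u_\ep\in\mathcal S$. As in Lemma \ref{L1}, maximality
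gives $\int_Bu_\ep(\sR u_\ep-\zeta_\ep)\le0$, whence $\zeta_\ep=\sR u_\ep$. The proof
of Lemma \ref{L2} used only this identity, \eqref{small}, the inequality
$J_\ep(\xi^*)\le J_\ep(\zeta_\ep)$ and the evenness of $\zeta_\ep$ in $y_2$. It
therefore applies unchanged.
\end{proof}

\begin{lemma}\label{L6}
$c_\ep\to d$ as $\ep\to0$, and $m_\ep=0$ for small $\ep$.
\end{lemma}

\begin{proof}
The double integral in $F_\ep$ equals $-\mathcal W(c)+O(\ep)$, uniformly on
$\mathcal S\times I$. So $F_\ep(\zeta_\ep,d)\le F_\ep(\zeta_\ep,c_\ep)$ gives
$\mathcal W(c_\ep)\le\mathcal W(d)+C\ep$, and hence $c_\ep\to d$.

Since $m_\ep\to0$ and $\supp\zeta_\ep\subset B_{3/2}(0)$, the pair
\[
\big(\zeta_\ep(\cdot+m_\ep\e),\;c_\ep+\ep m_\ep\big)
\]
belongs to $\mathcal S\times I$ for small $\ep$. It describes the same vortex
$\omega_\ep$, so the first two terms of $F_\ep$ are unchanged, while its penalty is
zero. Maximality forces $m_\ep=0$.
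\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Set
\[
\omega_{tr,\ep}(x)=\omega_\ep(x)-\omega_\ep(\bar x),\qquad
\mu_\ep=\ep^{2s-2}\sigma_\ep+\Lambda_\ep-\mathcal W(c_\ep)+Wc_\ep .
\]
Statements (ii), (iv), (v) and (vi) follow from Lemmas \ref{L5} and \ref{L6}, with
the same remark on bounded $\xi$ as before. Since $m_\ep=0$, we have
$\int x_1\omega_\ep=c_\ep$, and the function $\psi_\ep$ in (iii) is
\[
\psi_\ep=G*\omega_\ep+V_\ep,\qquad
V_\ep(x)=\int_DH(x,x')\omega_\ep(x')\,dx'+Wc_\ep-\mu_\ep .
\]
So \eqref{psiu} holds, and therefore so does \eqref{local}, with $f_\ep$ given by
\eqref{f}. By Lemma \ref{A4}, $D$ contributes nothing to the integral in
\eqref{tra}. Neither does its mirror image, because $\omega_{tr,\ep}$ and
$G*\omega_{tr,\ep}-Wx_1$ are odd in $x_1$. This proves (i).

For (iii) we must show that $\psi_\ep<0$ on $\R^2_+\setminus D$. The gradient of
$V_\ep$ is bounded on a fixed disc about $d\e$. Hence \eqref{near} holds on
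$B_\rho(c_\ep\e)\setminus D$ for some fixed $\rho>0$. If
$x\in\R^2_+\setminus B_\rho(c_\ep\e)$ and $x'\in D$, then
$|x-\bar x'|\ge|x-x'|\ge\rho/2$, and \eqref{grad} gives
\[
G(x-x')-G(x-\bar x')\le\gamma_s(\rho/2)^{2s-3}|x'-\bar x'|\le C .
\]
Thus $\psi_\ep(x)\le C-\mu_\ep<0$.
\end{proof}

\appendix

\section{Auxiliary results}

The four lemmas below are essentially classical, and we prove them in the form used
above. The notation is that of Section \ref{Sec2}. In particular $p<\infty$, and
$p'$ is the conjugate exponent.

\begin{lemma}\label{A1}
Let $u$ be admissible. Then $\nu_u$ is a continuous, strictly decreasing map of
$[\min u,\max u]$ onto $[0,4\pi]$, and $\sR u\in\mathcal R(\xi)$. For every
$\zeta\in\mathcal C$,
\[
\int_Bu\,\zeta\le\int_Bu\,\sR u,
\]
with equality only if $\zeta=\sR u$.
\end{lemma}

\begin{proof}
The function $\nu_u$ is continuous because the level sets of $u$ are null. It is
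strictly decreasing because $u$ is continuous and $B$ is connected. For
$\lambda\ge0$ let $a_\lambda=|\{\xi>\lambda\}|$. Since $\xi^\#(a)>\lambda$ exactly
when $a<a_\lambda$,
\begin{equation}\label{levels}
\{\sR u>\lambda\}=\{u>\nu_u^{-1}(a_\lambda)\}.
\end{equation}
This set has measure $a_\lambda$, so $\sR u\in\mathcal R(\xi)$. Moreover,
\[
\int_{\{u>\sigma\}}\sR u=\int_0^\infty\min\{\nu_u(\sigma),a_\lambda\}\,d\lambda
=\int_0^{\nu_u(\sigma)}\xi^\# .
\]
By the definition of $\mathcal C$, the continuous function
$P(\sigma)=\int_{\{u>\sigma\}}(\sR u-\zeta)$ is therefore nonnegative. As $\sR u$ and
$\zeta$ have the same integral,
\[
\int_Bu\,(\sR u-\zeta)=\int_{\min u}^{\max u}P(\sigma)\,d\sigma\ge0 .
\]
If equality holds, then $P\equiv0$. By \eqref{levels} and the layer-cake formula for
$(\sR u)^{p-1}$, we then have $\int_B(\sR u)^{p-1}(\sR u-\zeta)=0$. Thus
\[
\|\xi\|_p^p=\int_B(\sR u)^{p-1}\zeta\le\|\xi\|_p^{p-1}\|\zeta\|_p\le\|\xi\|_p^p .
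\]
The equality case of H\"older's inequality gives $\zeta=\sR u$.
\end{proof}

\begin{lemma}\label{A2}
Let $j\in C(-2L,2L)$ be even and strictly decreasing on $[0,2L)$. Let
$w\in L^1(-L,L)$ be nonnegative, even, nonincreasing on $[0,L)$, and not almost
everywhere zero. Then $\tau\mapsto\int_{-L}^Lj(\tau-\tau')w(\tau')\,d\tau'$ is even
on $(-L,L)$ and strictly decreasing on $[0,L)$.
\end{lemma}

\begin{proof}
By the layer-cake formula it suffices to take $w=\mathbf 1_{(-a,a)}$ with
$0<a\le L$. The function is then even, and its derivative at $\tau\in(0,L)$ is
$j(\tau+a)-j(|\tau-a|)<0$.
\end{proof}

We use the Riesz rearrangement inequality with Lieb's equality case
\cite[Theorems 3.7 and 3.9]{LL} in the following form. Let $\widetilde G>0$ be radial
and strictly decreasing to zero, and let $\zeta\ge0$ be integrable. Then
$\int\zeta\;\widetilde G*\zeta\le\int\zeta^*\,\widetilde G*\zeta^*$. If both sides
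are finite, equal and nonzero, then $\zeta$ is a translate of $\zeta^*$.

\begin{lemma}\label{A3}
\begin{itemize}
\item[(a)] The map $\zeta\mapsto G*\zeta$ takes weakly convergent sequences in
$L^p(B)$ to convergent sequences in $C(\overline B)$. In particular $E$ is weakly
continuous on $\mathcal C$.
\item[(b)] For $\zeta\in\mathcal C$, the function $G*\zeta^*$ is radial and strictly
decreasing in $|y|$.
\item[(c)] For $\zeta\in\mathcal C$ we have $E(\zeta)\le E(\xi^*)$, with equality
only if $\zeta$ is a translate of $\xi^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $p>1/s$, we have $G\in L^{p'}_{\rm loc}$. So $y\mapsto G(y-\cdot)$ maps
$\overline B$ continuously onto a compact subset of $L^{p'}(B)$. A weakly convergent
sequence in $L^p(B)$ converges uniformly on such a set.

(b) The function is clearly radial. At $y_1=0$, apply Lemma \ref{A2} in the second
variable for $y_1'\neq0$, and integrate in $y_1'$.

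(c) By (b), $\sR(G*\zeta^*)=\sR\Phi=\xi^*$. Also $\zeta^*\in\mathcal C$. The Riesz
inequality and two applications of Lemma \ref{A1} give
\[
\int\zeta\;G*\zeta\le\int\zeta^*\,G*\zeta^*\le\int\xi^*\,G*\zeta^*
=\int\zeta^*\,\Phi\le\int\xi^*\,\Phi .
\]
For $s=1$, the Riesz inequality is applied to a kernel $\widetilde G$ that equals
$G+1$ on $B_4(0)$. This adds $1$ to both sides of the first inequality. If
$E(\zeta)=E(\xi^*)$, then equality in the last step gives $\zeta^*=\xi^*$, and
equality in the first shows that $\zeta$ is a translate of $\zeta^*$.
\end{proof}

\begin{lemma}\label{A4}
Let $D$ be a disc, and let $\omega\in L^p(\R^2)$ vanish outside $D$. Then
$\omega\,\nabla(G*\omega)$ is integrable and has integral zero. Suppose in addition
that $\psi=G*\omega+V$ with $V\in C^1(\overline D)$, that $\omega=f(\psi)$ in $D$ for
a profile function $f$, and that $\psi<0$ on $\partial D$. Then
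\[
\int_D\omega\,\nabla\psi\cdot X\,dx=0
\]
for every smooth divergence-free vector field $X$ on $\R^2$.
\end{lemma}

\begin{proof}
Let $q=4/(1+2s)\le p$. The operator $\omega\mapsto\nabla(G*\omega)$ is bounded from
$L^q$ to $L^{q'}$. For $s>1/2$ this follows from \eqref{grad} and the
Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}, by which convolution
with $|z|^{-\beta}$, $0<\beta<2$, maps $L^{4/(4-\beta)}(\R^2)$ boundedly into its
dual; here $\beta=3-2s$. For $s=1/2$ we have $q=2$ and the operator is a bounded
Fourier multiplier. Its kernel is odd, so $\int\omega\,\nabla(G*\omega)=0$ for
$\omega\in C_0^\infty$, and by density for our $\omega$.

It follows that $\psi\in W^{1,q'}(D)$ and $\omega|\nabla\psi|\in L^1(D)$. Also
$\psi\in C(\overline D)$, as in Lemma \ref{A3}(a). For $\lambda>0$, the set
$\{f>\lambda\}$ is either empty or a half-line with endpoint $\tau_\lambda\ge0$. In
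the second case
\[
\mathbf 1_{\{\omega>\lambda\}}\nabla\psi=\nabla(\psi-\tau_\lambda)_+
\quad\text{a.e. in }D,
\]
and $(\psi-\tau_\lambda)_+$ vanishes near $\partial D$. In both cases, therefore,
$\int_{\{\omega>\lambda\}}\nabla\psi\cdot X\,dx=0$. Integrating over $\lambda>0$
gives the result.
\end{proof}

\end{document}
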